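\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\num}{\sim_{num}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}
\title{Algebraic surfaces with $q=1$, $K^2\le 4p_g+1$ and non-ample direct image of the canonical sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the minimal surfaces of general type with $q=1$ and $K^2\le 4p_g+1$ for which the direct image of the canonical sheaf under the Albanese map is not ample. Nothing is assumed about $p_g$ or about the Albanese fibres. Either $K^2=4p_g$ and the surface is a double cover of a bielliptic surface, or $p_g=1$, $K^2=5$ and it is a triple cover of one.

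We determine all the corresponding connected components of the moduli space and show that each is irreducible. In particular, surfaces with $p_g=q=1$, $K^2\le5$ and decomposable direct image form exactly eighteen components: seven with $K^2=4$ and eleven with $K^2=5$.
\end{abstract}

\section{Introduction}
Let $S$ be a minimal surface of general type with $q=1$. Its Albanese map $f:S\to B$ is a fibration of some genus $g$ over an elliptic curve, and $V:=f_*\omega_S$ is a nef bundle of rank $g$ and degree $p_g$. When $p_g=1$, the bundle $V$ is decomposable exactly when it is not ample.

For $p_g=q=1$ the classification is known when $K^2\le 3$, by work of Catanese, Horikawa, Catanese--Ciliberto and Catanese--Pignatelli (see \cite{CC91,CP06}). For $K^2=4$, Pignatelli \cite{Pig09} found eight irreducible components of the moduli space with $g=2$, and Ling \cite{Ling3} found two with $g=3$ and $V$ decomposable. Our starting point is Ling's theorem \cite{Ling4}: the surfaces with $p_g=q=1$, $K^2=4$, nonhyperelliptic Albanese fibres of genus 4 and $V$ decomposable form an irreducible set $\mathcal M$ of dimension 4, dense in an irreducible component.

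Ling and L\"u \cite{LL} later observed that the description of surfaces on the Severi line \cite{BPS,LZ} gives a double cover of a bielliptic surface when $K^2=4p_g$ and $V$ is not ample. They also proved that for $p_g\ge5$ the surfaces with $K^2=4p_g$ and $g=3p_g+1$ form an irreducible family of dimension $4p_g$. They report that Jiang and Lin have upper bounds for $g$ when $p_g=q=1$ and $K^2=4,5$.

Here we keep the hypothesis on $V$, remove those on $p_g$ and on the fibres, and go one step beyond the Severi line. Write $d(n)$ for the number of positive divisors of $n$, with $d(n)=0$ if $n\notin\ZZ$.

\begin{theorem}\label{main}
Let $S$ be a minimal surface of general type with $q=1$ and $K^2\le4p_g+1$ such that $V$ is not ample. Then either
\begin{itemize}
\item[(i)] $K^2=4p_g$, and the canonical model of $S$ is a double cover of a bielliptic surface; or
\item[(ii)] $p_g=1$, $K^2=5$, and the canonical model of $S$ is a relative cubic in a flat $\PP^1$-bundle over a bielliptic surface.
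\end{itemize}
These surfaces fill whole connected components of the Gieseker moduli space, and each such component is irreducible. In case (i) there are exactly
$$7d(p_g)+2d(p_g/2)+d(p_g/3)+d(p_g/4)$$
components, of dimension $4p_g$ or $4p_g+1$. In case (ii) there are exactly eleven.
\end{theorem}

For $p_g=1$ the components are listed below. The columns are the seven types of bielliptic surfaces (see section 2), and each entry is the pair $(g,\text{dimension})$ of one component.
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
\text{type}&(2,1)&(3,1)&(4,1)&(6,1)&(2,2)&(4,2)&(3,3)\\\hline
K^2=4&(2,5)&(2,4)&(2,4)&(2,4)&(3,5)&(3,4)&(4,4)\\\hline
K^2=5&-&(2,2)&(2,2)&(2,2)&(3,3)&(3,2)&(4,2)\\
K^2=5&(3,4)&-&(3,2)&(3,2)&-&(5,2)&(7,2)
\end{array}
\end{equation}
The theorem of \cite{Ling4} corresponds to the last entry of the first row. A bielliptic curve of genus 4 is never hyperelliptic, so $\mathcal M$ is itself a connected component.

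In section 2 we construct the families and count them. The triple covers are modelled on the surfaces of Chen--Hacon \cite{CH} and Penegini--Polizzi \cite{PP} with $p_g=q=2$, $K^2=5$. Surfaces with those invariants were classified by Du, Jiang and Zhang \cite{DJZ}.

In sections 3 and 4 we prove that there are no other surfaces. The structure statement in (i) follows as in \cite{LL}, so the work lies in the case $K^2=4p_g+1$. We combine Pardini's covering trick \cite{Par} with the inequalities of Xiao \cite{Xiao} and Lu--Zuo \cite{LZ}. To these we add a divisibility property of twisted direct images (Lemma \ref{div}) and the fact that, in the extremal case, the quadrics through the paracanonical fibres do not vary. The theorem says nothing about surfaces with $V$ ample or with $K^2\ge4p_g+2$.

\medskip
\noindent\textbf{Notation and conventions.}
The ground field is $\mathbb C$. We put $\chi=\chi(\cO_S)$, which equals $p_g$ when $q=1$. A general fibre of $f$ is denoted by $F$, and numerical equivalence by $\num$. A canonical surface is one with at most rational double points and ample canonical divisor. On $\pi:\PP(\cE)\to Y$, the tautological divisor $T$ satisfies $\pi_*\cO(T)=\cE$. Pull-backs of line bundles are often denoted by the same letter. We use Atiyah's description \cite{Ati} of bundles on elliptic curves freely.

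\section{Constructing the families}
A bielliptic surface has the form $Y=(C\times E)/\langle x,y\rangle$, where $C,E$ are elliptic curves and $\langle x,y\rangle\cong\ZZ/m\times\ZZ/\lambda$ acts faithfully on $C$ by translations. On $E$, the element $x$ acts as multiplication by $\zeta=e^{2\pi i/m}$, and $y$ as translation by a point $\tau$ of order $\lambda$ in the fixed group $E^\zeta$. The \emph{type} $(m,\lambda)$ is one of the seven in (\ref{table}). Each type forms an irreducible family with $e_m$ moduli, where $e_2=2$ and $e_m=1$ otherwise. For $\lambda\le2$ the marked data $(C,x,y;E,\tau)$ also form an irreducible family. The group $\Aut^0(Y)$ is induced by the translations of $C$. The Albanese map is $p:Y\to B=C/\langle x,y\rangle$, and $\omega_Y=p^*N$ with $N$ of order $m$.

By \cite[Theorem 1.4]{Ser}, the numerical classes on $Y$ are
$$(a,b):=aE/\lambda+bC/m,\qquad a,b\in\ZZ .$$
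We have $(a,b)^2=2ab$ and $(a,b)\cdot E=\lambda b$. The class is ample if and only if $a,b>0$. Effective classes have $a,b\geq0$, and $(1,0)$ is not effective if $\lambda>1$.

\begin{defn}
A surface \emph{of kind D} is the double cover of $Y$ given by an ample line bundle $L$ of class $(a,b)$ and a curve in $|2L|$ with at most simple singularities.

A rank 2 bundle $\cE$ on $Y$ is \emph{admissible} if $c_1(\cE)$ has class $(a,b)=(2,1)$ or $(1,2)$ and $\PP(\cE)$ is the flat bundle of a representation $\varrho:\pi_1(Y)\to PU(2)=SO(3)$. A surface \emph{of kind T} is a normal member of $|3T-\pi^*\det\cE|$ with $\cE$ admissible.
\end{defn}

\begin{theorem}\label{families}
Surfaces of kinds D and T are canonical surfaces with $q=1$ and $g=\lambda b+1$, and $V$ is the direct sum of $N$ and an ample bundle.

(i) Those of kind D have $p_g=ab$ and $K^2=4ab$. For fixed $(m,\lambda,a,b)$ they form one irreducible family, except in the following cases, where they form two: types $(2,1)$ and $(4,1)$ with $2\mid b$; type $(3,1)$ with $3\mid b$; type $(2,2)$ with $a,b$ even. Each family has $4ab-1+e_m$ moduli.

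(ii) Those of kind T have $p_g=1$ and $K^2=5$. They form the eleven irreducible families in the last two rows of (\ref{table}).
\end{theorem}

In this section we count the surfaces together with their maps to $Y$. These maps turn out to be intrinsic (see Corollary \ref{moduli}).

\subsection{Double covers}
A line bundle $L$ of class $(a,b)$ pulls back to an exterior product on $C\times E$. Hence $L|_E\cong\cO_E((\lambda b-1)[0]+[t])$ for a point $t=t(L)\in E^\zeta$, which is additive in $L$.

\begin{lemma}\label{pic}
The triple $(a,b,t)$ determines $L$ up to $\Pic^0(Y)$. Fix $(a,b)$. If $\lambda=1$, every $t\in E^\zeta$ occurs. For types $(4,2)$ and $(3,3)$ exactly one $t$ occurs. For type $(2,2)$ the values of $t$ are $0,\tau$ if $a$ is even, and the other two points of $E[2]$ if $a$ is odd.
\end{lemma}
\begin{proof}
The bundles with $b=0$, $t=0$ are those in $p^*\Pic(B)$, and they have classes $(\lambda k,0)$. This proves the first assertion. For fixed $(a,b)$, the values of $t$ form a coset of the group $R$ of values on numerically trivial bundles. The classes $(a,0)$ then embed $\ZZ/\lambda$ in $E^\zeta/R$. Since $|E^\zeta|=4,3,2,1$ for $m=2,3,4,6$, we get $R=0$ for types $(4,2)$, $(3,3)$ and $|R|\le2$ for type $(2,2)$.

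In type $(2,2)$, the reduced multiple fibres of $Y\to E/\langle x,y\rangle$ have class $(0,1)$ and $t=0,0,\tau,\tau$. If $\lambda=1$ and $t\in E^\zeta$, the image $C_t$ of $C\times\{t\}$ is a section of $p$ with invariants $(0,1,t)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families} for kind D]
The system $|2L|$ is base point free by Reider's theorem and has dimension $4ab-1$. The invariants follow from the double cover formulas and Kodaira vanishing. The group $\Aut^0(Y)$ permutes the twists of $L$ by $\Pic^0(Y)$ transitively, with finite stabilizer. This gives the number of moduli, and it remains to sort the values of $t$. For types $(6,1)$, $(4,2)$ and $(3,3)$ there is only one.

Let $\lambda=1$ and $m\ne6$, and let $r\in\{2,3\}$ be the exponent of $E^\zeta$. Translation by $s\in E^\zeta$ is an automorphism of $Y$ which changes $t$ by $\pm bs$. So there is one family if $r\nmid b$. Suppose $r\mid b$. The nonzero values of $t$ give a single family: for $m=2$ the pairs $(E,t)$ form an irreducible family, and for $m=3$ we can apply $-1_E$. The value $t=0$ occurs exactly when $c_1(L)-a[E]$ is divisible by $r$ in $H^2(Y,\ZZ)=NS(Y)$. So there are two families.

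Consider type $(2,2)$. If $a$ is odd, $(\tau,t)$ is a basis of $E[2]$, and these data form an irreducible family. If $a$ is even and $b$ is odd, move the origin of $E$ to a point $s$ with $2s=\tau$ and replace $x$ by $xy$. This changes $t$ by $\tau$, so again there is one family. If $a$ and $b$ are even, then $t=0$ exactly when $c_1(L)$ is divisible by 2 in $H^2(Y,\ZZ)$, and there are two families.
\end{proof}

\subsection{Triple covers}
Let $\cE$ be admissible, so that $c_1^2=4$ and $c_2=1$. An abelian subgroup of $SO(3)$ lies in some $SO(2)$ or is a Klein four-group $\mathfrak V$. Hence on a suitable abelian \'etale cover $A\to Y$,
\begin{equation}\label{split}
\cE_A=L_1\oplus L_2,\qquad L_1\num L_2\num c_1/2 .
\end{equation}
It follows that $T$ is ample and that $|3T-\pi^*\det\cE|$ is a pencil of ample divisors. Also, every numerically trivial twist of $\cE$ has $h^0=1$ and no higher cohomology.

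Since $c_1$ is primitive, the image of $\varrho$ lies in no $SO(2)$, so $\cE$ is simple. Translations of $C$ preserve the flat bundle $\PP(\cE)$ and move $\det\cE$. Therefore every twist of $\cE$ by $\Pic^0(Y)$ is a translate of $\cE$, and we may ignore such twists. The automorphisms of $(Y,\cE)$ act on the pencil through a finite group.

\begin{lemma}\label{rdp}
A surface $\Sigma$ of kind T is canonical, with the invariants stated in Theorem \ref{families}.
\end{lemma}
\begin{proof}
Adjunction gives $\omega_{\Sigma/Y}=\cO_\Sigma(T)$, $\pi_*\omega_{\Sigma/Y}=\cO_Y\oplus\cE$ and $R^1\pi_*\omega_{\Sigma/Y}=0$. Here $\cE$ is the kernel of the trace. Let $S\to\Sigma$ be a resolution and $h:S\to Y$ the induced map. Then $h_*\omega_{S/Y}=\cO_Y\oplus\cE_0$ with $\cE_0\subset\cE$.

The surface $S_A=S\times_YA$ is connected, because $\Sigma$ is ample and normal. Its canonical divisor pushes forward to $2c_1$, which has positive square. If $S_A$ were not of general type, this push-forward would be numerically a rational multiple of the image of an elliptic curve, so it would have square zero on $A$. Thus $S$ is of general type and $\chi(\cO_S)\ge1$. For general $\beta\in\Pic^0(A)$ we get
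$$h^0(\cE_{0,A}\otimes\beta)=h^0(\omega_{S_A}\otimes\beta)\ge\chi(\cO_{S_A})\ge\deg(A/Y)=h^0(\cE_A\otimes\beta).$$
By (\ref{split}), $\cE_A\otimes\beta$ is generated by its sections at any given point when $\beta$ is general. Hence $\cE_0=\cE$. As $\cE$ generates $\omega_{\Sigma/Y}$, all local sections of $\omega_\Sigma$ are regular on $S$, so $\Sigma$ has only rational double points.

Finally $K^2=2c_1^2-3c_2=5$, $p_g=h^0(\cE\otimes\omega_Y)=1$ and $q=h^1(\omega_Y)=1$. The general fibre over $B$ is ample in a ruled surface, hence connected. We have $g-1=\deg\cE|_E$ and $V=N\oplus(N\otimes p_*\cE)$. The last summand is ample, since $H^1$ vanishes for all its twists of degree zero.
\end{proof}

\begin{lemma}\label{adm}
Let $\cE$ be a rank 2 bundle with $c_2=1$ and $c_1$ of class $(2,1)$ or $(1,2)$. If $\cE$ contains no ample line bundle, it is admissible.
\end{lemma}
\begin{proof}
A slope stable bundle with $c_1^2=4c_2$ is projectively unitary flat, by Donaldson's theorem \cite{Don}. If $\cE$ is not stable, let $M\subset\cE$ be a saturated destabilizing line bundle. From $1=c_2\ge M(c_1-M)$ we get $(2M-c_1)^2\ge0$. So both coordinates of $2M-c_1$ are nonnegative, and $M$ is ample.
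\end{proof}

We now list the admissible bundles and decide which pencils have normal members. By Bertini's theorem, the general member is normal under the following condition:
\begin{itemize}
\item[(N)] the pencil has no fixed component, and at the general point of each base curve some member is smooth.
\end{itemize}

\begin{lemma}\label{odd}
Surfaces of kind T with $\lambda b$ odd form four irreducible families, of types $(3,1),(4,1),(6,1),(3,3)$. Each has $b=1$ and two moduli.
\end{lemma}
\begin{proof}
\emph{The bundle.} Here $b=1$, and $\cE$ is polystable of odd degree, hence stable, on every fibre of $p$. So $t(\det\cE)$ determines $\cE$ up to $\Pic^0(Y)$. By Lemma \ref{pic}, and translation by $E^\zeta$ when $\lambda=1$, there is at most one $\cE$ up to $\Aut(Y)$.

To construct it for $\lambda=1$, take the degree zero line bundle $M=R^1p_*\cO(-C_0)$. The identity of $M$ gives an extension of $\cO(C_0)\otimes p^*M$ by $\cO_Y$ which splits on no fibre. For $\lambda=3$, pull this bundle back from the surface $(C/y\times E/y)/\langle x\rangle$ of type $(3,1)$. In both cases the bundle is stable on the fibres, with $c_1$ of class $(0,1)$ and $c_2=0$. Its twist by a line bundle of class $(1,0)$ is admissible by Lemma \ref{adm}.

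\emph{The pencil.} We have $\varrho(\pi_1E)=\mathfrak V$, so the image of $\varrho$ lies in the normalizer $\mathfrak S_4$. In flat local fibre coordinates $z,w$, the $\mathfrak V$-invariant quartics are spanned by $z^4+w^4$ and $z^2w^2$. They form a flat subbundle $\mathcal Q\subset S^4\cE\otimes(\det\cE)^{-2}$, associated with the standard representation of $\mathfrak S_4/\mathfrak V=\mathfrak S_3$. Its monodromy is generated by the action of $\zeta$ on $\mathfrak V=H_1(E,\ZZ/2)$, which has order $1,3,2,3$ for $m=2,3,4,6$. Thus $\mathcal Q=p^*(M_1\oplus M_2)$ with $M_i$ flat, and $M_1\cong M_2$ exactly when $m=2$.

For a linear form $s=s_0z+s_1w$, put $J(s,Q)=s_0\partial_wQ-s_1\partial_zQ$. The derivatives of the two quartics span all cubics, so $J$ is an isomorphism $\cE\otimes\mathcal Q\to S^3\cE\otimes(\det\cE)^{-1}$. Let $Q_i$ be a local flat generator of $M_i$, and let $s^{(i)}$ span $H^0(\cE\otimes M_i)$. The pencil is spanned by $\Sigma_i=\{J(s^{(i)},Q_i)=0\}$, $i=1,2$.

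\emph{The case $\lambda=1$.} Here $p_*\cE$ is a line bundle of degree one, and $s:p^*p_*\cE\to\cE$ vanishes nowhere. So $s^{(i)}=\sigma_is$, where $\sigma_i$ vanishes on one fibre of $p$. If $m=2$ the two fibres coincide, and no member is normal. Suppose $m>2$, so that they differ.

Over a point of $B$, the curves $J(s,Q)=0$ form the pencil spanned by
$$s_0w^3-s_1z^3\qquad\text{and}\qquad zw(s_0z-s_1w).$$
Its base points lie on the six flat local sections $zw(z^4-w^4)=0$. These are permuted transitively by $\mathfrak S_4$, so it suffices to look at $z=0$. There the base points are the zeros of $s_0$. They are isolated because $\mathfrak V$ fixes no point of $\PP^1$, and the second curve is smooth at them.

Hence there is no fixed component, and (N) holds along the base curves that dominate $B$. Any other base curve lies in $\{\sigma_i=J(s,Q_j)=0\}$ with $\{i,j\}=\{1,2\}$. At its general point $J(s,Q_i)\ne0$, so $\Sigma_i$ is smooth there. This proves (N).

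\emph{The case $\lambda=3$.} If $s^{(i)}$ vanished on a curve $D$, then $c_1-2D$ would be nef by (\ref{split}). Then $D$ would have class $(1,0)$, which is not effective. So $s^{(i)}$ has one simple zero, and its divisor $\Phi_i\subset\PP(\cE)$ is smooth and irreducible.

The eigenvectors are $Q_{1,2}=z^4\pm2\sqrt{-3}\,z^2w^2+w^4$. They have simple roots and no common root, and the Hessian of each is proportional to the other. Now $\Sigma_i$ is the pull-back of $\Phi_i$ by the finite self-map $(\partial_wQ_i:-\partial_zQ_i)$ of $\PP(\cE)$, which is \'etale outside the Hessian. So $\Sigma_1$ and $\Sigma_2$ have disjoint singular loci.

For (N) it remains to show that the $\Sigma_i$ are integral. All their components dominate $Y$. So otherwise $\Sigma_i$ is the sum of a member of $|T-\pi^*D|$ and a member of $|2T+\pi^*(D-\det\cE)|$, for some divisor $D$. The first gives $D\cdot E\le1$, hence $D\cdot E\le0$ as $3\mid D\cdot E$. On $E$, the bundle $S^2\cE\otimes(\det\cE)^{-1}$ is the sum of the three line bundles of order 2. So the second forces $\cO_E(D)$ to have order 2. This contradicts $t(D)\in E^\zeta\cong\ZZ/3$.

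In each of the four families, $Y$ and the pencil contribute one modulus each.
\end{proof}

\begin{lemma}\label{even}
Surfaces of kind T with $\lambda b$ even form seven irreducible families: types $(2,2),(4,2)$ with $b=1$, and types $(2,1),(4,1),(6,1),(4,2),(3,3)$ with $b=2$. The family of type $(2,1)$ has four moduli, and the others have $e_m+1$.
\end{lemma}
\begin{proof}
Now $\varrho(\pi_1E)\subset SO(2)$. If this group is nontrivial, the image of $\varrho$ preserves its axis. If it is trivial, the image is abelian. In both cases the image lies in $O(2)$, and the preimage of $SO(2)$ defines a connected \'etale double cover $\psi:Y'=Y\times_BB'\to Y$. Write a bar for the action of the deck involution. Then $\psi^*\cE=L\oplus\bar L$ and $\cE=\psi_*L$, where $L\num\bar L$ is ample with $L^2=2$. Conversely, any such $L$ gives an admissible bundle.

\emph{Normality.} Let $\theta_i$ span $H^0(L^{2-i}\otimes\bar L^{i-1})$ for $0\le i\le3$, and let $D_i$ be its divisor. After scaling, the pull-back of the pencil is spanned by
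$$\Sigma_1=\{zw(\theta_1z+\theta_2w)=0\},\qquad\Sigma_2=\{\theta_0z^3+\theta_3w^3=0\}.$$
We claim that (N) holds if all $D_i$ are reduced and $D_1$, $D_2=\bar D_1$ have no common component. A common component of $\Sigma_1$ and $\Sigma_2$ would give $\theta_0\theta_2^3=\theta_3\theta_1^3$, so $3D_1\le D_0$, which is absurd. As $D_1D_2=2$, the curves $D_1,D_2$ have no common singular point. Thus $\Sigma_1$ has finitely many singular points outside $zw=0$. On $zw=0$, the surface $\Sigma_2$ is singular only over the singular points of $D_0$ and $D_3$. This proves the claim.

Two situations occur in the list below.
\begin{itemize}
\item[(A)] $Y'$ is $C\times E$ or has type $(m',1)$, and $D_1$ is the sum of a section $C_t$ and a fibre. All $D_i$ have this form. The fibres in $D_1$ and $D_2$ differ, as the involution acts freely on $B'$. So (N) holds if $\bar t\ne t$. If $\bar t=t$, all $\theta_i$ vanish on $C_t$ and no member is normal.
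\item[(B)] $Y'$ has type $(m',\lambda')$ with $\lambda'>1$. The $D_i$ have class $(1,1)$, so they are integral. Also $D_1\neq\bar D_1$, since $Y$ has no curve of square 1. So (N) holds.
\end{itemize}

\emph{The list.} Suppose first that $m$ is even and $Y'=(C\times E)/\langle x^2,y\rangle$.

If $\lambda=1$, then $b=2$ and we are in (A), with $\zeta^2t=t$ and $\bar t=\zeta t$. For $m=2$ the point $t$ ranges over $E\setminus E[2]$, which gives one extra modulus. For $m=4,6$ there are two points with $\bar t\ne t$, and they correspond to $L$ and $\bar L$. We get one family for each of $m=2,4,6$.

For type $(2,2)$, $Y'$ is abelian and $2L\num aE+bC$ with $\{a,b\}=\{1,2\}$. This is impossible, since the class of an elliptic curve on an abelian surface is primitive.

For type $(4,2)$, $Y'$ has type $(2,2)$, so $b=2$ and we are in (B). The two values of $t(L)$ in Lemma \ref{pic} are exchanged by $\zeta$, so they correspond to $L$ and $\bar L$. We get one family.

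Consider now the remaining double covers $B'\to B$.

If $\lambda=2$, they correspond to the subgroups $\langle x\rangle$ and $\langle xy\rangle$. After changing the generator and the origin of $E$, we have $Y'=(C\times E)/\langle x\rangle$. Then $b=1$ and we are in (A) with $\bar t=t+\tau$. A translation makes $t=0$, so we get one family for each of $m=2,4$.

If $\lambda$ is odd, then $C'=C\times_BB'$ is connected and $Y'=(C'\times E)/\langle x,y\rangle$ has the type of $Y$. The involution acts only on $C'$. For $\lambda=1$ we are in (A) with $\bar t=t$, and there are no surfaces. For $\lambda=3$ we have $b=2$, we are in (B), and $L$ is unique up to $\Pic^0(Y')$. The pairs $(Y,B')$ form an irreducible family, because $\Gamma(3)\to SL_2(\ZZ/2)$ is onto. We get one family.
\end{proof}

Lemmas \ref{rdp}, \ref{odd} and \ref{even} complete the proof of Theorem \ref{families}.

\section{Some generalities on twisted direct images}
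In this section $S$ is a minimal surface of general type with $q=1$ and $V$ not ample. Then $V$ is the sum of an ample bundle and $u\geq1$ torsion line bundles (\cite{Fuj}, \cite[Remark 2.10]{CP06}). Let $\tilde B\to B$ be an isogeny, with group $G$, which trivializes these line bundles. Put $X=S\times_B\tilde B$, and write again $f:X\to\tilde B$. Then $q(X)=1+u$.

Choose a $G$-invariant abelian subvariety $P\subset\Pic^0(X)$ complementary to $\Pic^0(\tilde B)$. It has dimension $u$, and $P\to\Pic^0(F)$ has finite kernel. In particular $X$ has maximal Albanese dimension. We shall use the Severi inequality \cite{Par}: a minimal surface of maximal Albanese dimension has $K^2\ge4\chi$.

For $\alpha\in\Pic^0(X)$ put $V_\alpha=f_*(\omega_X\otimes\alpha)$. For general $\alpha$ we have $R^1f_*(\omega_X\otimes\alpha)=0$, and $V_\alpha$ is nef of rank $g-1$ and degree $|G|\chi$. Indeed, these are open conditions. They hold for torsion $\alpha$ nontrivial on $F$, by the theorems of Fujita and Koll\'ar on an \'etale cover.

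\begin{lemma}\label{div}
For general $\alpha$, each step of the Harder--Narasimhan filtration of $V_\alpha$ has degree divisible by $|G|$.
\end{lemma}
\begin{proof}
Let $U=H^1(X,\cO_X)$. The pull-back of the Poincar\'e bundle $\mathcal P$ to $X\times U$ is the exponential of the tautological class in $H^1(X\times U,\cO)$. This class is $G$-invariant, so it descends to the free quotient $(X\times U)/G$. Hence the pull-back of $\mathcal P$ is $G$-linearized.

The Harder--Narasimhan filtration on the generic fibre of $\tilde B\times\Pic^0(X)\to\Pic^0(X)$ extends to saturated subsheaves of $(f\times\mathrm{id})_*(\omega_X\otimes\mathcal P)$. These induce the filtration of $V_\alpha$ for general $\alpha$. By uniqueness of the filtration, their pull-backs to $\tilde B\times U$ are $G$-invariant. So their determinants are $G$-linearized. The degree of such a determinant on $\tilde B\times\{v\}$ does not depend on $v$. It is divisible by $|G|$, because $G$ acts freely on the curve $\tilde B\times\{0\}$.
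\end{proof}

The next lemma is a standard double cover computation (cf.\ \cite{LZ,Con}).

\begin{lemma}\label{inv}
Suppose $X$ has a nontrivial involution over $\tilde B$ which commutes with $G$ and acts trivially on $\Pic^0(X)$. Then $K_S^2\ne4\chi+1$.
\end{lemma}
\begin{proof}
The involution descends to $S$. Let $S_0$ be a minimal model of the quotient, with invariants $K_0$ and $\chi_0$. Its \'etale cover $S_0\times_B\tilde B$ has maximal Albanese dimension, so $K_0$ is nef and $K_0^2\ge4\chi_0$.

The surface $S$ is birational to a flat double cover of $S_0$ with reduced branch divisor $\Delta\in|2D|$. The canonical resolution of this cover is $S$ blown up $k$ times, say. The formulas of \cite[V.22]{BHPV} give
$$K_S^2-4\chi=2(K_0^2-4\chi_0)+2K_0D+2\sum(m_i-1)+k,$$
where $m_i\ge1$ is the integer part of half the multiplicity of the branch curve at the $i$-th centre.

Suppose the left side is 1. Then $K_0^2=4\chi_0$, $K_0\Delta=0$, all $m_i=1$, and $k=1$. So $K_0+D$ is not nef, and $\Delta$ contains a $(-2)$-curve. A surface with $K_0$ nef and $K_0^2=\chi_0=0$ has no such curve: it is abelian, bielliptic, or properly elliptic with smooth reduced fibres. Hence $S_0$ is of general type, and $\Delta$ is contracted in its canonical model. The induced double cover of that model is \'etale in codimension one, so it is a canonical surface. Then $K_S^2=2K_0^2$ is even, a contradiction.
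\end{proof}

For a large prime $\ell$, let $X_\ell\to X$ be the \'etale cover defined by $P[\ell]$. Its group $\Gamma$ has order $n=\ell^{2u}$, and $f_\ell:X_\ell\to\tilde B$ has connected fibres $F_\ell$. Let $L=\omega_{X_\ell}\otimes\alpha$, where $\alpha\in\Pic^0(X)$ is general (depending on $\ell$). Then
$$W:=f_{\ell*}L=\bigoplus_{\beta\in P[\ell]}V_{\alpha\otimes\beta}.$$

\begin{pro}\label{semistable}
If $K_S^2=4\chi+1$, then $\chi=1$ and $W$ is semistable. Moreover $|L|_{F_\ell}|$ defines a birational map for infinitely many $\ell$.
\end{pro}
\begin{proof}
In this proof we divide all degrees and slopes on $\tilde B$ by $|G|$. Let $\mu_1>\dots>\mu_k$ be the positive Harder--Narasimhan slopes of a general $V_\alpha$. Let $r_1<\dots<r_k\le g-1$ be the ranks of the corresponding steps, and put $r_0=\mu_{k+1}=0$. By Lemma \ref{div}, the numbers $(r_i-r_{i-1})\mu_i$ are positive integers, and their sum is $\chi$. The bundle $W$ has the same slopes, with steps $W_i$ of rank $nr_i$. Let $\nu_i$ be the degree of the map which $W_i$ defines on $F_\ell$.

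\emph{Step 1: $\nu_i\ne2$.} Otherwise the map defines an involution of $X_\ell$ over $\tilde B$. It commutes with $\Gamma$, since $W_i$ is $\Gamma$-invariant. As $\ell$ is odd, it descends to a nontrivial involution $\iota$ of $X$, and $\iota^*$ fixes every eigensheaf $\beta\in P[\ell]$. Since $\Aut(X)$ is finite and $\ell$ is large, $\iota^*$ is the identity on $P$, hence on $\Pic^0(X)$.

Since $\Aut(X_\ell)$ is finite, $\iota$ does not depend on the general $\alpha$. An element of $G$ lifts to $X_\ell$, and conjugates the involution attached to $\alpha$ into the one attached to the image of $\alpha$. So $\iota$ commutes with $G$, contradicting Lemma \ref{inv}.

Since $\nu_{i+1}\le\nu_i$, there is a $j$ with $\nu_i\ge3$ for $i\le j$ and $\nu_i=1$ for $i>j$. We keep infinitely many $\ell$ with the same $j$, and write $\chi=\chi_1+\chi_2$, where
$$\chi_1=\sum_{i\le j}r_i(\mu_i-\mu_{i+1}),\qquad\chi_2=\sum_{i>j}r_i(\mu_i-\mu_{i+1}).$$

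\emph{Step 2: Xiao's inequality.} Let $\delta_i$ be the degree of the moving part of $W_i$ on $F_\ell$, and let $\delta_{k+1}=2n(g-1)$. Since $L$ is nef, \cite[Lemmas 2 and 3]{Xiao} give
\begin{equation}\label{xiao}
nK_S^2\ge\sum_{i=1}^k(\delta_i+\delta_{i+1})(\mu_i-\mu_{i+1}).
\end{equation}
The $\delta_i$ are nondecreasing. We have $\delta_i\ge2(nr_i-1)$ by Clifford's theorem, and $\delta_i\ge3(nr_i-1)$ for $i\le j$. Letting $\ell\to\infty$, we get
\begin{equation}\label{first}
K_S^2\ge6\chi_1+4\chi_2 .
\end{equation}

\emph{Step 3: the multiplication map.} The bundle $W^{(2)}=f_{\ell*}L^{\otimes2}$ has rank $3n(g-1)$ and degree $n(K_S^2+\chi)$. Fix $0<\epsilon\le2\mu_k$ with $K_S-\epsilon F$ nef and big. This is possible because $f$ factors through the canonical model. Every quotient bundle of $W^{(2)}$ has slope greater than $\epsilon$. Otherwise, after an isogeny of the base, $W^{(2)}$ would have a line bundle quotient $M$ of normalized degree at most $\epsilon$. Then $H^1(L^{\otimes2}\otimes M^{-1})\neq0$, against Kawamata--Viehweg vanishing.

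Let $s_i$ be the rank of $S^2W_i\to W^{(2)}$, and $s_0=0$. All quotients of $S^2W_i$ have slope at least $2\mu_i$. Hence
$$n(K_S^2+\chi)\ge\sum_{i=1}^k2\mu_i(s_i-s_{i-1})+\epsilon\,(3n(g-1)-s_k).$$
The right side is nondecreasing in each $s_i$. We always have $s_i\ge2nr_i-1$. For $i>j$ the map is birational onto a curve of degree at least $2nr_i-2$, so Castelnuovo's general position lemma gives $s_i\ge3nr_i-3$. In the limit,
\begin{equation}\label{second}
K_S^2+\chi\ge4\chi_1+6\chi_2+3\epsilon(g-1-r_k).
\end{equation}

\emph{Step 4.} With $K_S^2=4\chi+1$, inequalities (\ref{first}) and (\ref{second}) become
$$2\chi_1\le1,\qquad\chi_2-\chi_1+3\epsilon(g-1-r_k)\le1 .$$
So $\chi\le2$. If $\chi=2$, then $\chi_1=1/2$ and $\chi_2=3/2$, so $0<j<k$. By integrality $k=2$, $j=1$, $\mu_1=1/r_1$ and $\mu_2=1/(r_2-r_1)$. Thus $r_2>2r_1$, and (\ref{xiao}) gives
$$9=K_S^2\ge(3r_1+2r_2)(\mu_1-\mu_2)+4r_2\mu_2>7\chi_1+4\chi_2>9,$$
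a contradiction. Hence $\chi=1$, and $k=1$ by integrality. The two inequalities now give $j=0$ and $r_1=g-1$, as claimed.
\end{proof}

\section{The case $q=1$ and $K^2\le4p_g+1$}

\begin{theorem}\label{structure}
Let $S$ be a minimal surface of general type with $q=1$, $K^2\le4p_g+1$ and $V$ not ample. Then its canonical model is of kind D or of kind T.
\end{theorem}

We keep the notation of section 3 and put $A=\Alb(X)$. The group $G$ acts freely on $A$, because it does so on $\tilde B$. If $u=1$, then $Y=A/G$ is a surface with $q(Y)=1$. It is therefore bielliptic, and we have a map $h:S\to Y$ with $X=S\times_YA$.

Suppose first that $K^2\le4p_g$. By the Severi inequality, $K_X^2=4\chi(\cO_X)$. By \cite{BPS,LZ}, this equality implies that $q(X)=2$ and that the canonical model of $X$ is a flat double cover of $A$, branched along an ample curve with at most simple singularities. Taking the quotient by $G$, we get a surface of kind D.

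From now on let $K^2=4p_g+1$. By Proposition \ref{semistable}, $p_g=1$ and $K^2=5$. Fix a large $\ell$ as in that proposition, and let $\mu$ be the slope of $W$. We apply Lemma \ref{curves} to the geometric generic fibre of $f$. Its conclusions then hold on a general fibre.

\begin{lemma}\label{scroll}
We have $u=1$. Moreover $W$ defines a birational morphism $\phi$ from $X_\ell$ onto a divisor $\Sigma'$ of relative degree 3 in a $\PP^1$-bundle $Z\to A'$. Here $A'\to Y$ is an \'etale cover by an abelian surface, and $X_\ell=S\times_YA'$.
\end{lemma}
\begin{proof}
Since $K_S^2+\chi=6\chi$, the bundle $W^{(2)}$ has slope $2\mu$. The map $S^2W\to W^{(2)}$ is generically onto by Lemma \ref{curves}, and its source is semistable of slope $2\mu$. So it is onto, and its kernel $I$ is semistable of slope $2\mu$.

By Reider's theorem $L^{\otimes2}$ is globally generated. Hence $W$ generates $L$, and it defines a morphism $\phi:X_\ell\to\PP(W)$, birational onto its image $\Sigma'$. Let $Z\supset\Sigma'$ be the subscheme defined by $I$, and let $H$ be the tautological divisor. By Lemma \ref{flat}, $Z$ is flat over $\tilde B$ and its fibres are all isomorphic.

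In case (i) of Lemma \ref{curves} we would have $Z_{red}=\Sigma'$. Lemma \ref{flat} would then give $K_{X_\ell}^2=2\mu\,L\cdot F_\ell=4\chi(\cO_{X_\ell})$, which is false. So we are in case (ii): $u=1$, and every fibre of $Z$ is a smooth elliptic scroll. The relative Albanese map makes $Z$ a $\PP^1$-bundle over a smooth genus one fibration $A'\to\tilde B$, and $\Sigma'$ has degree 3 over $A'$.

On a general fibre, $X_\ell\to A$ factors through $A'$, by Lemma \ref{curves}(ii). We obtain a morphism $A'\to A$ over $\tilde B$. It is nonconstant on each fibre, hence \'etale, so $A'$ is abelian. The group $\Gamma$ acts freely on $A'$, and the Albanese map factors as $X\to A'/\Gamma\to A$. By the universal property, $A'/\Gamma=A$. Hence $X_\ell=X\times_AA'=S\times_YA'$.
\end{proof}

\begin{lemma}\label{canmodel}
$\Sigma'$ is the canonical model of $X_\ell$.
\end{lemma}
\begin{proof}
The divisor $K_Z+\Sigma'-H$ has degree zero on the rulings, so it comes from $A'$. On a general $F_\ell$ it restricts to $\alpha^{-1}$. Pull-back of line bundles by a ramified triple cover of curves is injective. Hence this divisor differs from $\alpha^{-1}$ by a pull-back from $\tilde B$, and it is numerically $c$ times a fibre, for some integer $c$.

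By Serre duality it follows that $\chi(Z,H-\Sigma')=0$. Also $\chi(Z,2H-\Sigma')=0$, as this divisor has degree $-1$ on the rulings. The direct images of $H$ and $2H$ from $Z$ to $\tilde B$ are $W$ and $W^{(2)}$, and the higher ones vanish. Therefore
$$\chi(\Sigma',kH)=\chi(X_\ell,L^{\otimes k})$$
for $k=1,2$. Both sides are quadratic in $k$ with the same leading coefficient, so they agree for all $k$. Comparing linear terms gives $c=0$, that is, $K_{\Sigma'}\num H$.

The divisor $H$ is ample because $W$ is. By Grauert--Riemenschneider vanishing, the sheaves $\phi_*\omega_{X_\ell}\subset\omega_{\Sigma'}$ have the same Hilbert polynomial, so they are equal. Since $\omega_{\Sigma'}$ is invertible, $\Sigma'$ is normal with at most rational double points. Its canonical divisor is ample, which proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{structure}]
Let $\cE$ be the kernel of the trace $h_*\omega_{S/Y}\to\cO_Y$. By Lemmas \ref{scroll} and \ref{canmodel} and adjunction, its pull-back to $A'$ is the direct image of $\omega_{Z/A'}(\Sigma')$. So $\cE$ is locally free of rank 2, and evaluation embeds the canonical model $\Sigma$ of $S$ in $\PP(\cE)$ as a divisor of relative degree 3. Indeed, both assertions can be checked on the \'etale cover $A'$.

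By adjunction again, $\omega_{\PP(\cE)/Y}(\Sigma)$ has direct image $\cE$. Taking it as tautological bundle, we have $\Sigma\in|3T-\pi^*\det\cE|$. The equations
$$1=\chi=\tfrac12c_1^2-c_2,\qquad5=K^2=2c_1^2-3c_2$$
give $c_1^2=4$ and $c_2=1$. Since $c_1\cdot E=g-1>0$, the class of $c_1$ is $(2,1)$ or $(1,2)$.

We have $V=N\oplus(N\otimes p_*\cE)$ and $u=1$. So $p_*\cE$ is ample of degree 1, hence stable. Suppose $\cE$ contains an ample line bundle $M$. The restriction $\cE|_E$ is ample, because $H$ is, so $M\cdot E<c_1\cdot E$. Then $p_*M\subset p_*\cE$ has positive degree and smaller rank, contradicting stability. By Lemma \ref{adm}, $\cE$ is admissible. Thus $\Sigma$ is of kind T.
\end{proof}

\begin{cor}\label{moduli}
The families of Theorem \ref{families} give distinct connected components of the Gieseker moduli space, of the stated dimensions. Consequently Theorem \ref{main} holds.
\end{cor}
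\begin{proof}
The bundle $V$ fails to be ample exactly when some base change by an isogeny of $B$ has $q>1$. This condition is invariant under deformation. So, by Theorems \ref{families} and \ref{structure}, the union of the families with given $p_g$ and $K^2$ is open and closed in the moduli space.

For a surface of kind D or T we have $q(X)=2$. The map from $X$ to the abelian surface $Y\times_B\tilde B$ has prime degree and $X$ is of general type, so this map is the Albanese map. Thus $h:S\to Y$ and the sheaf $h_*\omega_{S/Y}$ are determined by $S$, which justifies the counts of moduli. By the relative Albanese map, they also deform with $S$. Hence $(m,\lambda,a,b)$ is a deformation invariant. So are the divisibility conditions on $c_1(L)=c_1(h_*\omega_{S/Y})$ which separate the pairs of families in Theorem \ref{families}(i). Each family is therefore open, closed and irreducible.

Finally we count the families of kind D with $ab=p_g$. Each of the seven types contributes $d(p_g)$. The exceptional cases add $d(p_g/2)$ for each of the types $(2,1)$ and $(4,1)$, $d(p_g/3)$ for type $(3,1)$, and $d(p_g/4)$ for type $(2,2)$.
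\end{proof}

\section{Appendix}
We prove here the two lemmas on curves used in section 4.

\begin{lemma}\label{flat}
Let $W$ be a semistable bundle of slope $\mu$ on an elliptic curve. Let $I\subset S^2W$ be a subbundle of slope $2\mu$, and let $Z\subset\PP(W)$ be the subscheme it defines. Then $Z$ is flat over the curve, and its fibres are projectively equivalent. If the fibres have dimension one, then $H^2\cdot Z=2\mu\,H\cdot Z_b$, where $H$ is tautological and $Z_b$ is a fibre.
\end{lemma}
\begin{proof}
The cokernel $\mathcal A_k$ of $I\otimes S^{k-2}W\to S^kW$ is the cokernel of a map of semistable bundles of slope $k\mu$. So it is locally free of slope $k\mu$, and $Z$ is flat. The formula follows by comparing leading terms in $\deg\mathcal A_k=k\mu\operatorname{rank}\mathcal A_k$.

After an isogeny and a twist we may assume $\mu=0$. Semistable bundles of degree zero form a Tannakian category, and restriction to any point is a fibre functor. On the subcategory generated by $W$, the isomorphisms between two fibre functors form a torsor under an algebraic group \cite[Theorem 3.2]{DM}. A complex point of this torsor identifies $(W_b,I_b)$ with $(W_{b'},I_{b'})$.
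\end{proof}

\begin{lemma}\label{curves}
Let $F$ be a curve of genus at least 2. Let $P\to\Pic^0(F)$ be a homomorphism with finite kernel from an abelian variety of dimension $u\ge1$. Let $\ell$ be a prime, large in terms of these data, and let $F_\ell\to F$ be the cover defined by $P[\ell]$, with group $\Gamma$. Suppose that $\alpha\in P$ is nontrivial on $F_\ell$ and that $L=\omega_{F_\ell}\otimes\alpha$ defines a birational map.

Then $L$ is very ample and $S^2H^0(L)\to H^0(L^{\otimes2})$ is onto. The scheme $R$ defined by the kernel satisfies one of the following.
\begin{itemize}
\item[(i)] $R_{red}=F_\ell$.
\item[(ii)] $u=1$, and $R$ is a smooth projectively normal scroll over an elliptic curve $E'$. The map $F_\ell\to E'$ has degree 3, $\Gamma$ acts faithfully on $E'$ by translations, and the image of $P$ in $\Pic^0(F_\ell)$ is $\Pic^0(E')$.
\end{itemize}
\end{lemma}
\begin{proof}
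\emph{Suppose that $F_\ell$ has gonality at least 7.} We first show that $h^1(L(-D))=0$ for every effective $D$ of degree at most 3. Otherwise $\alpha\cong\cO(D-D')$ with $D'$ effective. For $\gamma\in\Gamma$, the divisors $D+\gamma D'$ and $D'+\gamma D$ are then linearly equivalent of degree at most 6, hence equal. So $D-D'$ is $\Gamma$-invariant. As $\Gamma$ acts freely, $D=D'$ and $\alpha$ is trivial, a contradiction. In particular $L$ is very ample.

The gonality exceeds the Clifford index by at most 3 \cite{CM}, so $\operatorname{Cliff}(F_\ell)\ge4$. We now use the method of Green and Lazarsfeld \cite{GL}. Let $g'$ be the genus of $F_\ell$, which is large. Let $\xi\ne0$ be a linear form on $H^0(L^{\otimes2})$ such that the bilinear form $\xi(st)$ on $H^0(L)$ has rank at most 1. By Serre duality, $\xi$ defines a nonsplit extension
$$0\to\alpha^{-1}\to\mathcal F\to L\to0$$
whose coboundary map is this bilinear form. So $h^0(\mathcal F)\ge g'-2$, and $\det\mathcal F=\omega_{F_\ell}$.

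By the Segre--Nagata theorem, $\mathcal F$ has a line subbundle $M$ of degree at least $(g'-2)/2$. Then $M=L(-D)$ with $D>0$, and $\xi$ vanishes on $H^0(L^{\otimes2}(-D))$. We have $h^0(M)+h^1(M)\ge g'-2$, that is, $\operatorname{Cliff}(M)\le3$. Since $\deg M$ is large, $h^0(M)\ge2$, and so $h^1(M)\le1$. Riemann--Roch gives $\deg D\le1+2h^1(M)\le3$. Hence $h^1(M)=0$ and $D$ is a point.

Thus $\xi$ is evaluation at a point, and its form has rank exactly 1. As rank 0 does not occur, the multiplication map is onto. The points of $R$ correspond to the forms of rank 1, so (i) holds.

\emph{Suppose that $F_\ell$ has a nonconstant function of degree at most 6.} Its $\Gamma$-conjugates generate a subfield of index at most 6. Three conjugates suffice, since each proper enlargement at least halves the index. By the Castelnuovo--Severi inequality, the corresponding curve $E'$ has genus bounded by an absolute constant. The group $\Gamma\cong(\ZZ/\ell)^{2u}$ acts faithfully on $E'$, as $\ell>6$. For large $\ell$, Hurwitz's bound excludes genus at least 2, and $\Gamma$ does not embed in $PGL_2$. So $E'$ is elliptic, $u=1$ and $\Gamma=E'[\ell]$. The function has degree at least 2 on $E'$, so $F_\ell\to E'$ has degree $\nu\in\{2,3\}$.

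Put $E''=E'/\Gamma$. Then $F\to E''$ has degree $\nu$ and $F_\ell=F\times_{E''}E'$. The map $F\to E''$ is ramified of prime degree, so $\Pic^0(E'')$ injects into $\Pic^0(F)$. Its $\ell$-torsion is $P[\ell]$. The curve $F$ has only finitely many elliptic quotients of degree at most 3. So for large $\ell$ the image of $P$ is $\Pic^0(E'')$, and $\alpha$ comes from $E''$.

Write the direct image of $\omega_F$ on $E''$ as $\cO\oplus\cG$. The injectivity just noted gives $H^1(\cG\otimes\beta)=0$ for all $\beta\in\Pic^0(E'')$. So every summand of $\cG$ has positive degree. Let $\cG'$ be the pull-back of $\cG\otimes\alpha$ to $E'$. Its summands have slope at least $\ell^2/2$, and $H^0(L)=H^0(\cG')$.

If $\nu=2$, then $|L|$ is composed with the double cover, against the hypothesis. So $\nu=3$. By \cite{Mir}, $F_\ell$ embeds in $\PP(\cG')$ as a divisor of relative degree 3, with $\cO(1)|_{F_\ell}=L$. Restriction gives $H^0(\cO(k))\cong H^0(L^{\otimes k})$ for $k=1,2$. When all summands of $\cG'$ have sufficiently large slope, $\cO(1)$ embeds the elliptic ruled surface $\PP(\cG')$ as a projectively normal variety with ideal generated by quadrics \cite[Theorem 4.2]{GP}. Hence $R=\PP(\cG')$, and (ii) holds.
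\end{proof}

\end{document}
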